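\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\title[Bounded modules of vector fields on $\C^2$]{An elementary classification of the simple bounded modules of vector fields on $\C^2$}
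\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the classification, due to Cavaness and Grantcharov, of the simple bounded weight modules of the Lie algebra $W_2$ of polynomial vector fields on $\C^2$. The earlier proofs depend on Mathieu's classification for $W_1$. We replace it by a count of eigenvalues in a module over a three-dimensional Heisenberg subalgebra. We also record two simple modules that have to be added to the original statement.

\medskip\noindent 2020 MSC: 17B66, 17B10

\noindent Keywords and phrases: Lie algebra, Cartan type, weight module, tensor module, Heisenberg algebra.
\end{abstract}

\maketitle

\section*{Introduction}

The representation theory of the Cartan type Lie algebra $W_n=\Der\C[x_1,\dots,x_n]$ goes back to A.~Rudakov, \cite{Rud}. Its basic objects are the \emph{tensor modules} $T(P,V)$, which originate in the works of G.~Shen and T.~Larsson, \cite{Sh}, \cite{La}, and are built from a module $P$ over the Weyl algebra and a $\gl_n$-module $V$. Their simplicity was decided by G.~Liu, R.~Lu, and K.~Zhao in \cite{LLZ}. O.~Mathieu classified the simple weight $W_1$-modules with finite weight multiplicities in \cite{M-Vir}, and D.~Grantcharov and V.~Serganova did so for all $n$ in \cite{GS}. The latter result rests on the classification of the simple \emph{bounded} modules, those whose weight multiplicities have a common upper bound.

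We know of two proofs of the bounded classification for $W_2$. The first is due to A.~Cavaness and D.~Grantcharov, \cite{CG}. It starts from the Penkov--Serganova description of supports, \cite{PS}, and treats highest weight, half-plane, and dense modules in turn. It uses Mathieu's theorem on $W_1$, as well as his results on twisted localization and bounded $\fsl_3$-modules, \cite{M}. The second proof, by Y.~Xue and R.~L\"u, \cite{XL}, works for all $n$ and is the closest to ours. It adapts the $A$-cover method of Y.~Billig and V.~Futorny, \cite{BF}. The hard step of this method is to show that certain quadratic elements of the enveloping algebra, the \emph{differentiators}, annihilate a bounded module. In \cite{XL} this is deduced for simple $W_1$-modules from Mathieu's theorem, extended to $W_1$-modules of finite length by a quartic identity from \cite{BF}, and transferred to $W_n$ by a chain of commutator calculations.

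The purpose of this paper is to give a proof that needs none of these ingredients for the hard step. The idea is the following. Suppose that differentiators of every order act nontrivially on a simple bounded module $M$. They then produce nonzero operators that commute with the Heisenberg algebra spanned by $\p_1$, $x_1\p_2$, $\p_2$, and have arbitrarily large $x_1\p_1$-weight. Apart from one easy case, we may assume that $\p_2$ is injective on $M$. Each such weight is then a difference of two eigenvalues of one fixed operator on $M/(\p_2-1)M$. But this operator has at most $2d$ eigenvalues, where $d$ bounds the multiplicities of $M$. This argument occupies Lemma \ref{lem-key} and Proposition \ref{prop-ann}, and it is the new part of the paper.

The remaining steps are shortened versions of arguments from \cite{BF}, \cite{LLZ}, and \cite{XL}. We credit them where they occur and prove them in full. Thus the only results we take for granted are the Poincar\'e--Birkhoff--Witt theorem, the finite-dimensional representation theory of $\gl_2$, and textbook algebra. The classification, with its isomorphism criterion, is Theorem \ref{th-main}. It contains two modules which appear in the body of \cite{CG} but are absent from the statement of its main theorem; see Remark \ref{rem-missing}.

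The paper is organized as follows. Section 1 fixes notation. In Section 2 we determine the simple subquotients of the tensor modules and the isomorphisms between tensor modules. In Section 3 we find a tensor module inside every nonzero bounded module with a compatible action of functions. In Section 4 we prove that the differentiators vanish and deduce the classification.

\section{Notation and Conventions}

The ground field is $\C$. We put $\cO=\C[x_1,x_2]$, $\p_i=\p/\p x_i$, and $W=W_2=\cO\p_1\oplus\cO\p_2$. The Weyl algebra generated by $x_1,x_2,\p_1,\p_2$ is denoted by $\cD$. The fields $x_i\p_j$ span a copy of $\gl_2$, with $x_i\p_j$ corresponding to the elementary matrix $E_{ij}$. We use multi-index notation, and $\varepsilon_1,\varepsilon_2$ is the standard basis of $\Z^2$.

The operator by which $X\in W$ acts on a module is written $\rho(X)$. We abbreviate $\rho(\p_i)$ to $\p_i$ and $\rho(x_i\p_i)$ to $h_i$. A $W$-module $M$ is a \emph{weight module} if it is the sum of the spaces
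$$M^\mu=\{m\in M\mid h_im=\mu_im,\ i=1,2\},\qquad \mu\in\C^2.$$
Its \emph{support} is $\Supp M=\{\mu\mid M^\mu\neq0\}$. We always assume that the support lies in one coset of $\Z^2$, which is automatic if $M$ is simple. The \emph{degree} of $M$ is $\deg M=\sup_\mu\dim M^\mu$, and $M$ is \emph{bounded} if its degree is finite. An operator $q$ on $M$ has \emph{weight} $\mu$ if $[h_i,q]=\mu_iq$ for $i=1,2$. The \emph{level} of a weight $\mu$ is $|\mu|=\mu_1+\mu_2$.

We call $\lambda\in\C^2$ \emph{dominant} if $\lambda_1-\lambda_2\in\Z_{\geq0}$. In this case $L(\lambda)$ is the simple finite-dimensional $\gl_2$-module of highest weight $\lambda$. The operator $E_{11}$ is diagonalizable on $L(\lambda)$, and its eigenvalues, all simple, form the set $S_\lambda=\{\lambda_1,\lambda_1-1,\dots,\lambda_2\}$.

\section{Preliminaries}

\subsection{Weight modules of the Weyl algebra}
The facts in this subsection are well known, see for example \cite{FGM}. Let $\cP$ be the family of $\cD$-modules $P=P_1\otimes P_2$, where each $P_i$ is one of
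\begin{equation}\label{eq-three}
\C[x_i],\qquad \C[x_i^{\pm1}]/\C[x_i],\qquad x_i^{s_i}\C[x_i^{\pm1}]\quad(s_i\notin\Z).
\end{equation}
These three modules are the quotients of the Weyl algebra in $x_i,\p_i$ by the left ideals generated by $\p_i$, $x_i$, and $x_i\p_i-s_i$, respectively. If both factors are of the first kind, then $P=\cO$. If both are of the second kind, we write $P=\cO^-$.

The monomials of $P$ are eigenvectors of $(x_1\p_1,x_2\p_2)$ with distinct weights, and each of them generates $P$. Hence $P$ is simple and $\End_\cD P=\C$. The set of weights of $P$ contains a translate of a quadrant of $\Z^2$, and so it contains a translate of any finite subset of $\Z^2$. Consequently, for any vector space $H=\bigoplus_\eta H^\eta$ graded by a coset of $\Z^2$,
\begin{equation}\label{eq-degree}
\sup_\mu\ \dim\bigoplus_\eta P^{\mu-\eta}\otimes H^\eta=\dim H.
\end{equation}

\begin{lemma}\label{lem-weyl}
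If $x_1\p_1$ and $x_2\p_2$ have a common eigenvector in a $\cD$-module $N$, then $N$ has a submodule isomorphic to some $P\in\cP$.
\end{lemma}

\begin{proof}
Let $v\neq0$ and $x_i\p_iv=s_iv$. The words $x_i^k\p_i^k$ and $\p_i^kx_i^k$ multiply $v$ by $s_i(s_i-1)\cdots(s_i-k+1)$ and $(s_i+1)\cdots(s_i+k)$, respectively. If $s_i\in\Z$, one of these words kills $v$ for large $k$. In that case apply its letters one at a time, and replace $v$ by the last nonzero vector obtained. Do this for $i=1$ and then for $i=2$. Now, for each $i$, the vector $v$ is killed by $\p_i$, by $x_i$, or by $x_i\p_i-s_i$ with $s_i\notin\Z$. Thus $\cD v$ is a nonzero quotient of a simple module $P\in\cP$.
\end{proof}

\subsection{Tensor modules}
A \emph{$(W,\cO)$-module} is a $W$-module which is also a module over the associative algebra $\cO$, with $[\rho(X),f]=X(f)$ for $X\in W$ and $f\in\cO$. For a $\cD$-module $P$ and a dominant $\lambda$, the \emph{tensor module} $T(P,\lambda)$ is the $(W,\cO)$-module $P\otimes L(\lambda)$ in which $\cO$ acts on the first factor and
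\begin{equation}\label{eq-tensor}
\rho(f\p_j)=f\p_j\otimes1+\sum_{i=1}^2\p_i(f)\otimes E_{ij}.
\end{equation}
If $P\in\cP$, then $T(P,\lambda)$ is bounded of degree $\dim L(\lambda)$, by \eqref{eq-degree}.

\begin{definition}\label{def-tensor}
Let $\nu\in\C^2$, let $\lambda$ be dominant, and let $J$ be a choice of a sign, written $i^+$ or $i^-$, for each index $i$ with $\lambda_i-\nu_i\in\Z$. The set of all such $J$ is denoted by $\mathcal{PM}(\lambda-\nu)$. We put $T(\nu,\lambda,J)=T(P_1\otimes P_2,\lambda)$, where $P_i$ is the first module in \eqref{eq-three} if $i^+\in J$, the second if $i^-\in J$, and the third, with $s_i=\nu_i-\lambda_i$, otherwise.
\end{definition}

These are the modules of \cite[Definition 2.4]{CG}: for $v\in L(\lambda)$ of weight $\mu$, the vector written there as $x^\eta\otimes v$ is our $x^{\eta-\mu}\otimes v$. For fixed $\lambda$, to give $P\in\cP$ is the same as to give $\nu$ modulo $\Z^2$ together with $J$.

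\begin{proposition}\label{prop-iso}
Let $P,P'\in\cP$. If $T(P,\lambda)\simeq T(P',\lambda')$ as $W$-modules, then $\lambda=\lambda'$ and $P=P'$.
\end{proposition}

\begin{proof}
On $T(P,\lambda)$ we have
$$\Omega:=\rho(x_1\p_1)\rho(\p_2)-\rho(x_1\p_2)\rho(\p_1)=\p_2\otimes E_{11}-\p_1\otimes E_{12}.$$
In a weight basis of $L(\lambda)$ this is a triangular matrix over $\C[\p_1,\p_2]$ with diagonal entries $c\p_2$, $c\in S_\lambda$. Let $S\subset\C$ be finite. If $S\supset S_\lambda$, then $\prod_{c\in S}(\Omega-c\p_2)=0$ by the Cayley--Hamilton theorem. Otherwise some diagonal entry of this product is a nonzero multiple of $\p_2^{|S|}$, which is nonzero on $P$. So the $W$-module determines $S_\lambda$, and hence $\lambda$.

The $i$th coordinates of the weights of $T(P,\lambda)$ have real parts bounded below only for the first module in \eqref{eq-three}, and bounded above only for the second. For the third they form the coset $\lambda_i+s_i+\Z$. So $P_i$ is determined too.
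\end{proof}

\subsection{Subquotients of tensor modules}
The next proposition is a special case of results of \cite{LLZ}, and the identity \eqref{eq-llz} comes from that paper.

\begin{proposition}\label{prop-sub}
Let $P\in\cP$ and let $\lambda$ be dominant.
\begin{itemize}
\item[(i)] If $\lambda\neq(0,0),(1,0),(1,1)$, then $T(P,\lambda)$ is a simple $W$-module.
\item[(ii)] The module $T(P,(0,0))$ is simple if $P\neq\cO$. The quotient $L^+:=T(\cO,(0,0))/\C$ is simple.
\item[(iii)] The module $T(P,(1,1))$ is simple if $P\neq\cO^-$. The subspace $L^-:=\p_1\cO^-+\p_2\cO^-$ is a simple submodule of $T(\cO^-,(1,1))$ with quotient $\C$.
\item[(iv)] Every nontrivial simple subquotient of $T(P,(1,0))$ is a subquotient of $T(P,(0,0))$ or of $T(P,(1,1))$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $R$ be the algebra of operators on $T(P,\lambda)$ generated by $\rho(W)$.

(i) Fix $f\in\cO$, and write $x=x_1$, $E=E_{11}$, $a=\rho(f\p_1)$. Then $[a,x]=f$ and $\rho(x^kf\p_1)=x^ka+kx^{k-1}fE$. Hence
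\begin{equation}\label{eq-llz}
\begin{split}
\rho(x^2f\p_1)&\rho(\p_1)-2\rho(xf\p_1)\rho(x\p_1)+\rho(f\p_1)\rho(x^2\p_1)\\
&=[[a,x],x]\p_1+2[a,x]E-2fE^2=2f\otimes(E-E^2).
\end{split}
\end{equation}
The space $B=\{b\in\End L(\lambda)\mid\cO\otimes b\subset R\}$ is closed under products. Taking commutators with $\rho(x_i\p_j)$ shows that it is stable under $\ad\gl_2$. It contains the diagonalizable operator $E-E^2$, which is nonzero because $S_\lambda\not\subset\{0,1\}$. Some positive power of this operator has nonzero trace, so $B\neq[\fsl_2,B]$. By complete reducibility $B$ contains a nonzero $\fsl_2$-invariant, and by Schur's lemma $1\in B$. Thus $R$ contains $\cD\otimes1$, hence all $1\otimes E_{ij}$, hence $\cD\otimes\End L(\lambda)$. This algebra acts irreducibly on $P\otimes L(\lambda)$.

(ii) Here $\rho(f\p_j)=f\p_j$, so $R\supset\cD\p_j$. Therefore any $p\in P$ with $\p_1p\neq0$ or $\p_2p\neq0$ generates $P$. The only other nonzero vectors are the constants in $P=\cO$.

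(iii) Here $\rho(f\p_j)=\p_j\circ f$, so $R\supset\p_j\cD$. Therefore every nonzero submodule contains $\p_1P+\p_2P=\rho(W)P$, which is thus a simple submodule with trivial quotient. If $P\neq\cO^-$, one of the $\p_j$ is surjective. If $P=\cO^-$, this submodule is spanned by all monomials except $x_1^{-1}x_2^{-1}$.

(iv) Write the elements of $T(P,(1,0))=P\otimes\C^2$ as pairs $u=(u_1,u_2)$. Consider the de Rham maps $d_0p=(\p_1p,\p_2p)$ and $d_1u=\p_1u_2-\p_2u_1$. Then $d_1d_0=0$, and \eqref{eq-tensor} reads
$$\rho(f\p_1)u=d_0(fu_1)+(0,f\,d_1u),\qquad \rho(f\p_2)u=d_0(fu_2)-(f\,d_1u,0).$$
It follows that
$$T(P,(0,0))\xrightarrow{\ d_0\ }T(P,(1,0))\xrightarrow{\ d_1\ }T(P,(1,1))$$
are $W$-homomorphisms and that $W$ acts by zero on $\ker d_1/\im d_0$. Now use the filtration $\im d_0\subset\ker d_1\subset T(P,(1,0))$.
\end{proof}

\section{Bounded $(W,\cO)$-modules}

A $(W,\cO)$-module is a $\cD$-module through the operators $x_i$ and $\p_i=\rho(\p_i)$. In this section $f\p_j$ stands for the action of an element of $\cD$, as opposed to $\rho(f\p_j)$. The operators $E_{\alpha,j}$ below were introduced in \cite[\S3]{XL}; see also \cite{BIN}.

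\begin{proposition}\label{prop-wo}
Every nonzero bounded $(W,\cO)$-module $N$ has a $(W,\cO)$-submodule isomorphic to $T(P,\lambda)$ for some $P\in\cP$ and some dominant $\lambda$.
\end{proposition}

\begin{proof}
The operators $\theta_j(f)=\rho(f\p_j)-f\p_j$ commute with $\cO$ and satisfy $\theta_j(1)=0$ and $[\p_i,\theta_j(f)]=\theta_j(\p_i(f))$. Define operators $E_{\alpha,j}$, $0\neq\alpha\in\Z_{\geq0}^2$, by requiring that
\begin{equation}\label{eq-taylor}
\theta_j(f)=\sum_{\alpha\neq0}\frac{\p^\alpha(f)}{\alpha!}\,E_{\alpha,j}\qquad\text{for all }f\in\cO.
\end{equation}
Indeed, for $f=x^\beta$ this expresses $E_{\beta,j}$ in terms of $\theta_j(x^\beta)$ and the $E_{\alpha,j}$ with $|\alpha|<|\beta|$. By induction, $E_{\beta,j}$ has weight $\beta-\varepsilon_j$ and commutes with $\cO$. It commutes with $\p_i$ by the same induction: apply $\ad\p_i$ to \eqref{eq-taylor} for $f=x^\beta$, and subtract \eqref{eq-taylor} for $f=\p_i(x^\beta)$.

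Put $E_{ij}=E_{\varepsilon_i,j}$, so that $\rho(x_i\p_j)=x_i\p_j+E_{ij}$. Both the $\rho(x_i\p_j)$ and the $x_i\p_j$ satisfy the relations of $\gl_2$. Since the $E_{ij}$ commute with $\cD$, they satisfy these relations too. For $z=E_{11}+E_{22}$ we have
\begin{equation}\label{eq-raise}
[z,E_{\alpha,j}]=[h_1+h_2,E_{\alpha,j}]=(|\alpha|-1)E_{\alpha,j}.
\end{equation}

The commuting operators $x_1\p_1$, $x_2\p_2$ preserve the finite-dimensional spaces $N^\mu$, so they have a common eigenvector. By Lemma \ref{lem-weyl}, $H=\Hom_\cD(P,N)$ is nonzero for some $P\in\cP$. As $P$ is simple and $\End_\cD P=\C$, evaluation embeds $P\otimes H$ in $N$. The $E_{\alpha,j}$ act on $H$ by composition, so $P\otimes H$ is a $(W,\cO)$-submodule by \eqref{eq-taylor}. On it $h_i$ and $x_i\p_i$ are commuting diagonalizable operators, so their difference $E_{ii}$ is diagonalizable. Thus $H$ is graded by the weights of $(E_{11},E_{22})$, and \eqref{eq-degree} gives $\dim H\leq\deg N<\infty$.

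Take an eigenvalue of $z$ on $H$ with maximal real part. Its eigenspace contains a simple $\gl_2$-submodule $V\simeq L(\lambda)$. By \eqref{eq-raise}, $E_{\alpha,j}V=0$ for $|\alpha|\geq2$. Hence on $P\otimes V$ the formula \eqref{eq-taylor} becomes \eqref{eq-tensor}.
\end{proof}

\section{Classification of simple bounded $W_2$-modules}

\subsection{Operators commuting with a Heisenberg subalgebra}
Put $e=\rho(x_1\p_2)$. Then $[\p_1,e]=\p_2$, and $\p_2$ commutes with $\p_1$, $e$, and $h_1$.

\begin{lemma}\label{lem-key}
Let $M$ be a bounded $W$-module on which $\p_2$ is injective. There is a finite set $F\subset\C$ with the following property: if a nonzero operator $q$ on $M$ has weight $(a,b)$ and commutes with $\p_1$, $\p_2$, and $e$, then $a\in F$.
\end{lemma}

\begin{proof}
Let $d=\deg M$ and $\overline M=M/(\p_2-1)M$. The operators $h_1$, $\p_1$, $e$ descend to $\overline M$, and there $[\p_1,e]=1$. We have $\overline M=\bigoplus_s\overline M_s$, where $\overline M_s$ is the $s$-eigenspace of $h_1$ and $s$ runs over a coset of $\Z$. The space $\overline M_s$ is the sum of the images of the $M^{(s,t)}$. These images form a chain, because $m$ and $\p_2m$ have the same image. Hence $\dim\overline M_s\leq d$.

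The operator
$$\omega=h_1-e\,\p_1$$
on $\overline M$ commutes with $h_1$, $e$, and $\p_1$. In particular it preserves each $\overline M_s$, so $\overline M$ is the direct sum of the generalized eigenspaces of $\omega$. Let $G\neq0$ be one of them. It is stable under $h_1$, $e$, $\p_1$. If $e$ is injective on $G$, then $G\cap\overline M_s\neq0$ for all $s$ far enough to the right. Otherwise $ev=0$ for some $h_1$-eigenvector $v\in G$. Then $e\p_1^kv=-k\p_1^{k-1}v$, so $\p_1^kv\neq0$ for all $k$, and $G\cap\overline M_s\neq0$ for all $s$ far enough to the left. Since $\dim\overline M_s\leq d$, there are at most $d$ spaces $G$ of each kind. Thus $\omega$ has at most $2d$ eigenvalues. Let $F$ be the set of their differences.

The operator $q$ also descends to $\overline M$, where $[\omega,q]=aq$. So it maps the generalized $c$-eigenspace of $\omega$ to the generalized $(c+a)$-eigenspace, and it remains to see that $q\neq0$ on $\overline M$. As $\p_2$ is injective, $(\p_2-1)m$ has at least two nonzero weight components whenever $m\neq0$. Hence nonzero weight vectors of $M$ stay nonzero in $\overline M$, and $qM$ contains such a vector.
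\end{proof}

\begin{remark}
Setting $\p_2=1$ is a substitute for the localization of \cite{M}. Up to sign, $\omega$ is the value at $\p_2=1$ of the element $z_{1,2}$ of the localized enveloping algebra in \cite{LZ}. A similar count of half-lines, for a different Heisenberg algebra and a different purpose, occurs in \cite[Lemma 3.4]{CG}.
\end{remark}

\subsection{Vanishing of the differentiators}
Regard $W\otimes W$ as a module over $\cO\otimes\cO=\C[x_1,x_2,y_1,y_2]$ by $(f\otimes g)(X\otimes Y)=fX\otimes gY$. It is free on the elements $\p_i\otimes\p_j$. Let $I=(x_1-y_1,x_2-y_2)$ be the kernel of the multiplication map $\cO\otimes\cO\to\cO$, and put
$$K_r=I^r\,(W\otimes W).$$
Let $Q_r\subset\End M$ be the image of $K_r$ under $X\otimes Y\mapsto\rho(X)\rho(Y)$. The differentiators of \cite{XL} correspond to the elements $(x_k-y_k)^r(x^\alpha\p_i\otimes x^\beta\p_j)$ of $K_r$. Powers of $I$ play a similar role in the theory of $(W,\cO)$-modules, see \cite{BB}.

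\begin{proposition}\label{prop-ann}
If $M$ is a simple bounded $W$-module, then $Q_r=0$ for some $r$.
\end{proposition}

\begin{proof}
The diagonal actions of $W$ on $\cO\otimes\cO$ and on $W\otimes W$ are related by the Leibniz rule, and the first one preserves $I$. So $K_r$ is a $W$-submodule of $W\otimes W$, and $Q_r$ is a quotient of it, with $W$ acting by commutators. Hence $Q_r$ is a weight module, its weights are integral of level at least $r-2$, and its component of each level is finite dimensional.

\medskip\noindent\emph{Case 1: neither $\p_1$ nor $\p_2$ is injective on $M$.}
Since $\ad\p_i$ is locally nilpotent on $W$, the vectors killed by a power of $\p_i$ form a submodule. So the commuting operators $\p_1$, $\p_2$ are locally nilpotent on $M$, and both kill some weight vector $v\neq0$. Let $\mu$ be its weight. By the Poincar\'e--Birkhoff--Witt theorem, all levels of $M=U(W)v$ lie in $|\mu|+\Z_{\geq0}$. The subspace $Q_3M$ is a submodule with levels in $|\mu|+\Z_{\geq1}$. It does not contain $v$, so it is zero.

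\medskip\noindent\emph{Case 2: one of $\p_1$, $\p_2$ is injective on $M$.}
Interchanging the variables if necessary, we may assume that it is $\p_2$. Suppose that $Q_r\neq0$. Its nonzero component of lowest level commutes with $\p_1$ and $\p_2$, because $\ad\p_i$ lowers the level. This component is a finite-dimensional $\gl_2$-module. Let $q$ be a highest weight vector in it, of weight $(a,b)$. Then $[e,q]=0$ and $a\geq b$, so
$$2a\geq a+b\geq r-2.$$
By Lemma \ref{lem-key}, $a$ lies in a finite set that does not depend on $r$. This is impossible for large $r$.
\end{proof}

\subsection{The cover}
We now apply the construction of Billig and Futorny, \cite{BF}, as in \cite[\S4]{XL}.

\begin{theorem}\label{th-quotient}
Every nontrivial simple bounded $W$-module $M$ is a quotient of $T(P,\lambda)$ for some $P\in\cP$ and some dominant $\lambda$.
\end{theorem}

\begin{proof}
The tensor product $W\otimes M$ of $W$-modules is a $(W,\cO)$-module, with $\cO$ acting on the first factor. The map $\pi(X\otimes m)=\rho(X)m$ is a $W$-homomorphism to $M$. It is onto, as $M$ is simple and nontrivial. The subspace
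$$Z=\{u\in W\otimes M\mid\pi(\cO u)=0\}$$
of $\ker\pi$ is $\cO$-stable. It is $W$-stable because $f\rho(X)u=\rho(X)fu-X(f)u$. So $\widehat M=(W\otimes M)/Z$ is a $(W,\cO)$-module, and $\pi$ maps it onto $M$.

We claim that $\widehat M$ is bounded. Choose $r$ with $Q_r=0$. Since $K_r$ is stable under $\cO\otimes1$, we have
$$\sum_lX_l\otimes\rho(Y_l)m\in Z\qquad\text{whenever }\sum_lX_l\otimes Y_l\in K_r,\ m\in M.$$
Let $W_{<r}$ be the span of the $x^\alpha\p_i$ with $|\alpha|<r$. Expanding polynomials in powers of $x_1-y_1$ and $x_2-y_2$, with coefficients in $\C[y_1,y_2]$, we get $W\otimes W=K_r+W_{<r}\otimes W$. As $M=\rho(W)M$, it follows that $W\otimes M=Z+W_{<r}\otimes M$. Therefore $\deg\widehat M\leq\dim W_{<r}\cdot\deg M$.

By Proposition \ref{prop-wo}, $\widehat M$ has a $(W,\cO)$-submodule $T\simeq T(P,\lambda)$. By the definition of $Z$, no nonzero $\cO$-submodule of $\widehat M$ is killed by $\pi$. Hence $\pi(T)=M$.
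\end{proof}

\subsection{Main Theorem}
Recall the modules $T(\nu,\lambda,J)$ of Definition \ref{def-tensor} and the modules $L^\pm$ of Proposition \ref{prop-sub}.

\begin{theorem}\label{th-main}
Up to isomorphism, the simple bounded $W_2$-modules are exactly the following:
\begin{itemize}
\item[(i)] the trivial module $\C$;
\item[(ii)] the modules $T(\nu,\lambda,J)$, where $\nu\in\C^2$, $\lambda$ is dominant, $J\in\mathcal{PM}(\lambda-\nu)$, and
$$\lambda\neq(1,0),\quad(\lambda,J)\neq((0,0),(1^+,2^+)),\quad(\lambda,J)\neq((1,1),(1^-,2^-));$$
\item[(iii)] the two modules $L^+=\C[x_1,x_2]/\C$ and $L^-$.
\end{itemize}
Two modules $T(\nu,\lambda,J)$ and $T(\nu',\lambda',J')$ are isomorphic if and only if $\nu-\nu'\in\Z^2$, $\lambda=\lambda'$, and $J=J'$. There are no other isomorphisms between the listed modules.
\end{theorem}

\begin{proof}
The last two exclusions in (ii) are $T(\cO,(0,0))$ and $T(\cO^-,(1,1))$. So, by Proposition \ref{prop-sub}, the listed modules are simple and bounded, and they include every simple subquotient of every $T(P,\lambda)$ with $P\in\cP$. By Theorem \ref{th-quotient} the list is complete. The isomorphism criterion is Proposition \ref{prop-iso}.

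The module $\C$ is the only finite-dimensional one in the list. The modules $L^+$ and $L^-$ have degree one, and their supports are $\Z_{\geq0}^2\setminus\{0\}$ and $\Z_{\leq0}^2\setminus\{0\}$. In particular $L^+\not\simeq L^-$. If $T(P,\lambda)$ has degree one, then $\dim L(\lambda)=1$, so its support is a product of two subsets of $\C$. The supports of $L^\pm$ are not products, so $L^\pm$ are not isomorphic to any $T(\nu,\lambda,J)$.
\end{proof}

\begin{remark}\label{rem-missing}
Theorem 4.20 of \cite{CG}, in the arXiv text to which our numbering refers, lists only (i) and (ii). The last paragraph of the proof shows that (iii) cannot be left out. Both $L^+$ and $L^-$ appear as composition factors in \cite[Proposition 4.2]{CG}, and both are covered by \cite[Theorem 1.1(c)]{XL}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} Y. Billig, E. Bouaziz, Sheaves of $AV$-modules on quasi-projective varieties, arXiv:2409.02677.

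\bibitem{BF} Y. Billig, V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, \emph{J. Reine Angew. Math.} \textbf{720} (2016), 199--216.

\bibitem{BIN} Y. Billig, C. Ingalls, A. Nasr, $\mathcal{AV}$ modules of finite type on affine space, arXiv:2002.08388.

\bibitem{CG} A. Cavaness, D. Grantcharov, Bounded weight modules of the Lie algebra of vector fields on $\C^2$, \emph{J. Algebra Appl.} \textbf{16} (2017); arXiv:1611.01821.

\bibitem{FGM} V. Futorny, D. Grantcharov, V. Mazorchuk, Weight modules over infinite dimensional Weyl algebras, \emph{Proc. Amer. Math. Soc.} \textbf{142} (2014), 3049--3057.

\bibitem{GS} D. Grantcharov, V. Serganova, Simple weight modules with finite weight multiplicities over the Lie algebra of polynomial vector fields, \emph{J. Reine Angew. Math.} \textbf{792} (2022), 93--114.

\bibitem{La} T. Larsson, Conformal fields: a class of representations of $\mathrm{Vect}(N)$, \emph{Internat. J. Modern Phys. A} \textbf{7} (1992), 6493--6508.

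\bibitem{LLZ} G. Liu, R. Lu, K. Zhao, Irreducible Witt modules from Weyl modules and $\gl_n$-modules, \emph{J. Algebra} \textbf{511} (2018), 164--181.

\bibitem{LZ} G. Liu, Y. Zhao, A category equivalence on the Lie algebra of polynomial vector fields, arXiv:2312.10871.

\bibitem{M-Vir} O. Mathieu, Classification of Harish-Chandra modules over the Virasoro Lie algebra, \emph{Invent. Math.} \textbf{107} (1992), 225--234.

\bibitem{M} O. Mathieu, Classification of irreducible weight modules, \emph{Ann. Inst. Fourier} \textbf{50} (2000), 537--592.

\bibitem{PS} I. Penkov, V. Serganova, Weight representations of the polynomial Cartan type Lie algebras $W_n$ and $\bar S_n$, \emph{Math. Res. Lett.} \textbf{6} (1999), 397--416.

\bibitem{Rud} A. Rudakov, Irreducible representations of infinite-dimensional Lie algebras of Cartan type, \emph{Math. USSR Izv.} \textbf{8} (1974), 836--866.

\bibitem{Sh} G. Shen, Graded modules of graded Lie algebras of Cartan type. I. Mixed products of modules, \emph{Sci. Sinica Ser. A} \textbf{29} (1986), 570--581.

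\bibitem{XL} Y. Xue, R. L\"u, Classification of simple bounded weight modules of the Lie algebra of vector fields on $\C^n$, \emph{Israel J. Math.} \textbf{253} (2023); arXiv:2001.04204.

\end{thebibliography}

\end{document}
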